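# Optimal immersed couplings and equi-filtration couplings of the BKR diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall [*Bernoulli* **21** (2015) 1014–1046] constructed a successful equi-filtration coupling of two Beneš–Karatzas–Rishel (BKR) diffusions started away from the origin. He asked whether the underlying immersed coupling, due to Émery, is optimal, and whether any optimal immersed coupling exists. This paper shows that one exists if and only if a symmetry of the square carries one starting point to the other. In that case it is explicit and equi-filtration. From arbitrary starting points, the origin included, equi-filtration couplings come arbitrarily close to the performance of any immersed coupling, and one of them has a coupling-time tail of the best possible order $t^{-1/2}$. The same methods show that the reflection/synchronized coupling of Brownian motion together with local time is optimal from all starting points, including the singular ones previously left open.

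## 1. Introduction

A coupling is most useful when it can be run forwards in time, with neither process looking into the future of the other. This restriction can slow the coupling down, and it is natural to look for the fastest coupling that respects it. The following terminology is that of Kendall [8].

**Definition 1.** A coupling of two copies of a diffusion is *immersed* if both are adapted to one filtration, in which the martingales of each natural filtration remain martingales. It is *equi-filtration* if in addition the two natural filtrations coincide. Write $T$ for the first meeting time. A coupling is *optimal* in a class of couplings with given starting points if it minimizes $\mathbb P[T>t]$ in that class for all $t\ge0$ simultaneously.

Optimal immersed couplings exist in the presence of a reflection symmetry (Kuwada [9]) and for random walk on the hypercube (Connor and Jacka [3]). Banerjee and Kendall [1] showed, by comparing long-time rates, that there is none for the Kolmogorov diffusion. Dependence of the best strategy on the time horizon also arises for geometric Brownian motion (Jacka, Mijatović and Siraj [7]).

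The BKR diffusion [2] is a pair $Z=(X,Y)$ of Brownian motions in one filtration satisfying
$$\operatorname{sgn}(X)\,\mathrm dX+\operatorname{sgn}(Y)\,\mathrm dY=0 .$$
Émery [6] proved that its filtration is Brownian, even when it starts at the origin, and gave a successful immersed coupling. The main theorem of Kendall [8] provides a successful equi-filtration coupling for non-zero starting points, with no estimate of the coupling time. The first question in [8, Section 5] asks whether Émery's coupling is optimal, and raises the possibility that no immersed coupling is.

The first objective of this paper is a sharp form of Kendall's theorem (Theorem 11). For all $z,\tilde z\in\mathbb R^2$ there is an equi-filtration coupling with
$$\mathbb P[T>t]\le C\,(|z|+|\tilde z|)\,t^{-1/2},$$
and no immersed coupling from distinct points has a tail of smaller order. The tail of Émery's coupling is at least of order $t^{-1/2}\log t$ when the first coordinates differ. Moreover, every immersed coupling can be matched arbitrarily closely by equi-filtration couplings.

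The second objective is a complete answer to Kendall's question (Theorem 16). Let $\mathsf D$ be the group of the eight symmetries of the square $|x|+|y|=1$. An optimal immersed coupling exists exactly when $\tilde z\in\mathsf Dz$. The obstruction for other pairs differs from that in [1]: it is already present when coupling times are discounted at high rates.

Two ideas are taken from [8]: the reflection/synchronized rule, and the concatenation of ever shorter approximate couplings. Section 4 also uses Émery's density theorem [5], which Cont and Lim [4] have applied to causal transport. Laplace transforms are used to verify optimality for all $t$ in a similar spirit in [3].

Section 2 treats Brownian motion together with local time and settles the singular case excluded in [8]. Section 3 constructs the optimal BKR couplings, and Section 4 the equi-filtration couplings. Section 5 proves non-existence, and Section 6 concludes.

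Throughout, filtrations satisfy the usual conditions, $\alpha>0$ and $\lambda=\alpha^2/2$. An immersed coupling may be *glued*, that is, modified so that the two processes agree after $T$. Standard facts about Brownian motion are taken from [10].

## 2. Coupling Brownian motion together with local time

### 2.1. Two preparatory lemmas

The first lemma says that two local times can come to rest at the same level only by doing so at the same moment.

**Lemma 2.** *Let $\mathcal Z,\tilde{\mathcal Z}$ be the zero sets of two continuous adapted processes, and let $R,\tilde R$ be continuous, adapted and non-decreasing. Suppose that $R$ is locally constant off $\mathcal Z$, and almost surely increases immediately after any stopping time lying in $\mathcal Z$. Suppose the same of $\tilde R$ and $\tilde{\mathcal Z}$. Then almost surely the following holds for all $t\notin\mathcal Z\cup\tilde{\mathcal Z}$. If $R_t=\tilde R_t$ and $\mathcal Z\cup\tilde{\mathcal Z}$ meets $[0,t]$, then $R_s=\tilde R_s$ for some $s<t$ in $\mathcal Z\cap\tilde{\mathcal Z}$.*

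*Proof.* Let $\gamma,\tilde\gamma$ be the last points of $\mathcal Z,\tilde{\mathcal Z}$ before $t$, with value $-1$ if there is none. If they agree, take $s=\gamma$. Otherwise suppose $\gamma<\tilde\gamma$, and choose a rational $q\ge0$ with $\gamma<q\le\tilde\gamma$. Then $\tilde R_{\tilde\gamma}=\tilde R_t=R_q$. Hence the stopping time
$$\tau_q=\inf\{s\ge q:s\in\tilde{\mathcal Z},\ \tilde R_s=R_q\}$$
is less than $t$. But almost surely, for every rational $q$, we have $\tilde R>R_q$ after $\tau_q$. This is a contradiction. ∎

Now let $\xi,\tilde\xi$ be Brownian motions in one filtration, with $\mathrm d\langle\xi,\tilde\xi\rangle=J\,\mathrm dt$. They follow the *reflection/synchronized rule* if $J=-1$ until they meet and $J=1$ afterwards. Let $M\ge\xi\vee\tilde\xi$ be a non-negative, continuous, non-decreasing adapted process, and put
$$m=M-\tfrac12(\xi+\tilde\xi),\qquad w=\tfrac12|\xi-\tilde\xi|,\qquad \zeta=\inf\{t:m_t=0\}.$$
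Thus $0\le w\le m$ and $m+w=M-\xi\wedge\tilde\xi$. Let $\Lambda$ be the local time term in Tanaka's formula for $w$, so that $w-\Lambda$ is a martingale.

For $0\le\beta\le1$ define
$$k_\beta(m)=\sum_{n\ge1}\frac{2(1+\beta)}{2n+1+\beta}\,e^{-(2n+1)m},\qquad F_\beta(m,w)=e^{-m-w}-k_\beta(m)\sinh w .$$
Since $k_\beta(m)=O(\log(1/m))$ as $m\downarrow0$, setting $F_\beta(0,0)=1$ makes $F_\beta$ continuous on $\{0\le w\le m\}$. The identity $2\sinh m\sum_{n\ge1}e^{-(2n+1)m}=e^{-2m}$ gives
$$\tfrac12e^{-m-w}\le F_\beta(m,w)\le e^{-m-w}. \tag{1}$$
Set $\Phi_t=e^{-\lambda t-\beta\alpha M_t}F_\beta(\alpha m_t,\alpha w_t)$, and define $A$ by $A_0=0$ and
$$\mathrm dA=e^{-\lambda t-\beta\alpha M}\Big[\frac{\alpha^2}4(1+J)\,(k_\beta''-k_\beta)(\alpha m)\sinh(\alpha w)\,\mathrm dt+\alpha\big(e^{-\alpha m}+k_\beta(\alpha m)\big)\mathrm d\Lambda\Big].$$
All terms of the series for $k_\beta''-k_\beta$ are positive. Keeping only the first gives
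$$\mathrm dA\ge e^{-\lambda t-\beta\alpha M}\big[\alpha^2e^{-3\alpha m}\sinh(\alpha w)(1+J)\,\mathrm dt+\alpha e^{-\alpha m}\,\mathrm d\Lambda\big]. \tag{2}$$

**Lemma 3.** *Stopped at $\zeta$, the process $\Phi+A$ is a uniformly integrable supermartingale. It is a martingale for as long as $M$ grows only when $M=\xi\vee\tilde\xi$. The process $A$ vanishes if and only if the reflection/synchronized rule is followed.*

*Proof.* We have $\mathrm d\langle m\rangle=\frac12(1+J)\,\mathrm dt$, $\mathrm d\langle w\rangle=\frac12(1-J)\,\mathrm dt$ and $\langle m,w\rangle=0$. Writing $F=F_\beta$ and $k=k_\beta$,
$$F_{ww}=F,\qquad F_{mm}-F=-(k''-k)\sinh w,\qquad F_w(m,0)=-e^{-m}-k(m).$$
So the $\mathrm dt$ and $\mathrm d\Lambda$ terms in Itô's formula for $\Phi$ add up to $-\mathrm dA$. The coefficient of $\mathrm dM$ is a positive multiple of
$$F_m-\beta F=-(1+\beta)\Big(e^{-m-w}-e^{-2m}\frac{\sinh w}{\sinh m}\Big),$$
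evaluated at $(\alpha m,\alpha w)$. This is non-positive, and vanishes when $w=m$. Since $\Phi$ is continuous and lies in $[0,1]$, localization gives $\mathbb EA_\zeta\le1$ and the first two assertions.

By (2), $A$ vanishes only if $J=-1$ almost everywhere on $\{w>0\}$ and $\Lambda$ is constant. Then $w$ is a non-negative martingale, and so is absorbed at $0$. The converse is clear. ∎

### 2.2. Optimality from all starting points

Let $X$ be a Brownian motion and $L$ its local time at $0$, started from $L_0\ge0$. Then $\xi=L-|X|$ is a Brownian motion. The *reflection/synchronized coupling* of $(X,L)$ and $(\tilde X,\tilde L)$ applies the rule above to $\xi,\tilde\xi$ until time $T$. Kendall [8, Section 2.3] proved its optimality when $L_0\ne\tilde L_0$. He left open both the singular case $L_0=\tilde L_0$ and the question of uniqueness.

**Theorem 4.** *For all starting points, the reflection/synchronized coupling is optimal amongst immersed couplings of Brownian motion together with local time. Under any optimal immersed coupling, $\xi$ and $\tilde\xi$ follow the reflection/synchronized rule until $T$.*

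*Proof.* Take $M=L\vee\tilde L$ and $\beta=0$, and drop the subscript $\beta$. Then $M$ grows only when $M=\xi\vee\tilde\xi$, and $\zeta$ is the first time that $X=\tilde X=0$ and $L=\tilde L$.

Call a function of $\lambda$ *completely monotone* if it is the Laplace transform of a positive measure. Products and mixtures preserve this property. For $0\le w\le a$, it holds for
$$e^{-\alpha a},\qquad \frac1\alpha,\qquad \frac{\alpha}{\sinh\alpha a},\qquad \frac1{\cosh\alpha a},\qquad \frac{\sinh\alpha w}{\sinh\alpha a}.$$
Summing the series for $k''-k$ gives
$$(k''-k)(\alpha m)\sinh\alpha w=\frac{e^{-\alpha m}}{\sinh\alpha m}\,\frac{\sinh\alpha w}{\sinh\alpha m}+\int_m^\infty e^{-\alpha a}\frac{\alpha}{\sinh\alpha a}\,\frac{\sinh\alpha w}{\sinh\alpha a}\,\mathrm da ,$$
which is therefore completely monotone. So is $\alpha^{-1}(e^{-\alpha m}+k(\alpha m))$. Hence $\lambda^{-1}A_\zeta$ is completely monotone for each sample path.

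*Case 1: $L_0\ne\tilde L_0$ or $X_0\tilde X_0\le0$.* The processes cannot meet before one of $X,\tilde X$ has visited $0$, so Lemma 2 gives $T=\zeta$. By Lemma 3,
$$\mathbb Ee^{-\lambda T}=F(\alpha m_0,\alpha w_0)-\mathbb EA_\zeta .$$
Let $T_*$ be the meeting time of the reflection/synchronized coupling, for which $A=0$. The function $t\mapsto\mathbb P[T_*\le t]-\mathbb P[T\le t]$ has Laplace transform $\lambda^{-1}\mathbb EA_\zeta$. This is completely monotone, so the function, being right-continuous, is non-negative. It vanishes identically only if $A_\zeta=0$.

*Case 2: $L_0=\tilde L_0$ and $X_0\tilde X_0>0$.* Let $\tau$ be the first time that $w=0$ or $w=m$. Until then $M$ is constant. If $w_\tau=0$ then $T=\tau$, and otherwise Case 1 applies from time $\tau$. Put
$$H(m,w)=\big(1-\tanh\tfrac m2\big)\sinh(m-w).$$
Then $F+H$ equals $1$ when $w=0$, and equals $F$ when $w=m$. Also $H_{ww}=H$ and
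$$H-H_{mm}=\frac{\sinh(m-w)}{\sinh m}+\frac1{\cosh^2(m/2)}\,\frac{\sinh w}{\sinh m}.$$
Indeed, both sides solve $f_{ww}=f$, and they agree at $w=0$ and $w=m$. Itô's formula on $[0,\tau]$ and Case 1 now give
$$\mathbb Ee^{-\lambda T}=(F+H)(\alpha m_0,\alpha w_0)-\mathbb EA_T-\lambda\,\mathbb E\int_0^\tau e^{-\lambda t}\,\frac{1+J}2\,(H-H_{mm})(\alpha m,\alpha w)\,\mathrm dt .$$
Both subtracted terms vanish under the reflection/synchronized rule. Both are completely monotone after division by $\lambda$. We conclude as in Case 1. ∎

## 3. Immersed couplings of BKR diffusions

### 3.1. Representation and vertex pairs

The BKR diffusion is unique in law from every starting point $z=(x,y)$ [2, 6]. An immersed coupling is therefore just a pair of BKR diffusions in one filtration. If $g\in\mathsf D$ then $gZ$ is again a BKR diffusion.

With $B=\int\operatorname{sgn}(X)\,\mathrm dX$, the formulae of Tanaka and Skorokhod give
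$$|X_t|=B_t+\max\Big\{|x|,-\inf_{s\le t}B_s\Big\},\qquad |Y_t|=-B_t+\max\Big\{|y|,\sup_{s\le t}B_s\Big\}. \tag{3}$$
The *radius* $R=|X|+|Y|$ is $R_0$ plus the local times of $X$ and $Y$ at $0$. Thus $Z$ moves along a square, which expands when $Z$ is at a vertex.

One recovers $Z$ from $B$, or from either coordinate, by giving independent fair signs to the remaining excursions. In particular, any immersed coupling of one coordinate of $Z$ with one coordinate of $\tilde Z$ extends to an immersed coupling of $Z$ and $\tilde Z$.

The *synchronous coupling* takes $\tilde B=B$, and uses the same signs for two corresponding coordinates once they have vanished together. By (3), it has succeeded once $B$ has visited both $-(|x|\vee|\tilde x|)$ and $|y|\vee|\tilde y|$. Hence it satisfies
$$\mathbb P[T>t]\le\big(|x|\vee|\tilde x|+|y|\vee|\tilde y|\big)\sqrt{2/(\pi t)} . \tag{4}$$

A *state* is a pair $(z,\tilde z)$, and from now on $M=R\vee\tilde R$. A *route* is a pair $\nu=(\mathbf u,\tilde{\mathbf u})$ of vectors from $\{\pm\mathbf e_1,\pm\mathbf e_2\}$. It is *parallel*, *adjacent* or *opposite* according as $\tilde{\mathbf u}=\mathbf u$, $\tilde{\mathbf u}\perp\mathbf u$ or $\tilde{\mathbf u}=-\mathbf u$. Define the closed set of *vertex pairs*
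$$\mathcal V=\{(r\mathbf u,r\tilde{\mathbf u}):r\ge0,\ (\mathbf u,\tilde{\mathbf u})\text{ a route}\},$$
and let $\sigma$ be its hitting time. The route describing the state at time $\sigma$ is the *type* of $\sigma$.

Lemma 2 applies to the radii and the zero sets of $XY$ and $\tilde X\tilde Y$. It has the following consequence.

**Lemma 5.** *Under any immersed coupling, almost surely either $T\ge\sigma$, or the processes meet before either visits an axis. The latter requires that $z,\tilde z$ have equal radii and lie in the same open quadrant. If $R_0\ne\tilde R_0$, then $R_t\ne\tilde R_t$ at all times $t<\sigma$ at which both processes are off the axes.*

### 3.2. Optimal couplings for symmetric starting points

Suppose that $\tilde z=gz\neq z$ for a reflection $g\in\mathsf D$. The *mirror coupling* sets $\tilde Z=gZ$ until the mirror line is hit, and $\tilde Z=Z$ afterwards. It is equi-filtration. If $\mathbb H$ is the open half-plane bounded by the mirror and containing $z$, then its tail $\mathbb P[T>t]$ equals $\mathbb P[Z_t\in\mathbb H]-\mathbb P[\tilde Z_t\in\mathbb H]$. This difference is a lower bound for the tail of every glued coupling, so the mirror coupling is optimal (compare [9]).

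Every vertex pair is either a mirror pair or a pair of equal points. Consequently, if $T\ge\sigma$, then switching to the mirror coupling at time $\sigma$ can only improve a coupling.

**Theorem 6.** *Let $\tilde z\in\mathsf Dz$. Keep $\tilde Z$ equal to a fixed image of $Z$ under $\mathsf D$ until the two points are mirror images, and then use the mirror coupling. This coupling is equi-filtration and is optimal amongst immersed couplings.*

*Proof.* The equi-filtration property is clear, and only pairs of distinct points that are not mirror images remain to be treated. Number the eight rays at angles $j\pi/4$ by $j\in\mathbb Z_8$. Then $z$ lies on none of them, since otherwise it would be fixed by a reflection and its orbit would consist of mirror images. By symmetry, assume that $z$ lies between rays $0$ and $1$, and that $\tilde z$ is its rotation through $n\pi/2$, where $n\in\{1,2,3\}$.

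For a path $\omega$, put $\chi_t(\omega)=1$ in two cases:

- the last ray visited by time $t$ belongs to $\{n-3,\dots,n\}$;
- no ray has been visited by time $t$, and $\omega_0=z$.

Put $\chi_t(\omega)=0$ otherwise.

Take any immersed coupling. The starting points are in different quadrants, so $T\ge\sigma$ by Lemma 5. We may therefore assume that the mirror coupling is used from time $\sigma$. The processes then meet on a ray and stay together, so $\chi_t(Z)=\chi_t(\tilde Z)$ on $\{T\le t\}$. Hence
$$\mathbb P[T>t]\ge\mathbb E\chi_t(Z)-\mathbb E\chi_t(\tilde Z),$$
and the right side depends only on the marginal laws.

Under the coupling in the statement, $Z$ first hits a ray $j\in\{0,1\}$ just as $\tilde Z$ hits ray $j+2n$. The mirror then used is the line through ray $j+n$. Before $T$, the process $Z$ visits only rays $j+n-3,\dots,j+n-1$, and $\tilde Z$ only rays $j+n+1,\dots,j+n+3$. So $\chi_t(Z)=1$ and $\chi_t(\tilde Z)=0$ on $\{T>t\}$, and the lower bound is attained. ∎

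### 3.3. The value of a route

Let $\psi_\nu(r)$ be $\mathbb Ee^{-\lambda T}$ for the mirror coupling started at $(r\mathbf u,r\tilde{\mathbf u})$. It equals $1$ for parallel routes and $e^{-\alpha r}$ for opposite routes.

For an adjacent route, use the radius as a clock and kill $Z$ at rate $\lambda$. At radius $s$, the two vertices in $\mathbb H$ play symmetric roles. Brownian excursion theory gives the following rates.

- Excursions along the side joining these two vertices are killed at rate $\frac\alpha2\tanh(\alpha s/2)$.
- Excursions towards the mirror are killed or reach it at rate $\frac\alpha2\coth(\alpha s/2)$.
- Excursions reach the mirror alive at rate $\alpha/(2\sinh(\alpha s/2))$.

The first two rates add up to $\alpha\coth\alpha s$, so
$$\psi_\nu(r)=\int_r^\infty\frac{\sinh\alpha r}{\sinh\alpha s}\,\frac{\alpha\,\mathrm ds}{2\sinh(\alpha s/2)}=\tfrac23e^{-\alpha r/2}+O(e^{-3\alpha r/2}).$$
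Put $(\beta_\nu,c_\nu)=(0,1)$, $(\frac12,\frac23)$, $(1,1)$ for parallel, adjacent and opposite routes respectively. In all cases, with an absolute constant $C$,
$$|\psi_\nu(r)-c_\nu e^{-\beta_\nu\alpha r}|\le Ce^{-3\alpha r/2}. \tag{5}$$

For each route, apply Section 2.1 to the Brownian motions $\xi=\langle\mathbf u,Z\rangle$ and $\tilde\xi=\langle\tilde{\mathbf u},\tilde Z\rangle$, with $M=R\vee\tilde R$. Note that $m=0$ exactly when the state is $(M\mathbf u,M\tilde{\mathbf u})$, so $\zeta\ge\sigma$. Define functions of the state by
$$G_\nu=c_\nu e^{-\beta_\nu\alpha M}F_{\beta_\nu}(\alpha m,\alpha w),\qquad \ell_\nu=(1+\beta_\nu)M-\xi\wedge\tilde\xi .$$
By (1), $\frac13e^{-\alpha\ell_\nu}\le G_\nu\le e^{-\alpha\ell_\nu}$. To *follow route $\nu$* means to apply the reflection/synchronized rule to $\xi,\tilde\xi$ until $\zeta$, and then to use the mirror coupling.

**Lemma 7.** *Follow route $\nu$ from a state in which $\xi,\tilde\xi>0$. Then, with the right sides evaluated at the initial state,*
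$$\mathbb Ee^{-\lambda\zeta}\ge F_0(\alpha m,\alpha w)-e^{-\alpha M},\qquad \mathbb Ee^{-\lambda T}\ge G_\nu-Ce^{-\alpha M}.$$

*Proof.* Let $\tau_0$ be the first zero of $\xi\wedge\tilde\xi$. Before $\tau_0$, the radius $R$ grows only when $\xi=R$, and similarly for $\tilde R$. By Lemma 3, $\Phi$ is then a martingale up to $\zeta\wedge\tau_0$. By (1), $\Phi_{\tau_0}\le e^{-\alpha M_0}$ on $\{\tau_0<\zeta\}$. Taking $\beta=0$ gives the first bound. Taking $\beta=\beta_\nu$ and using (5) gives the second. ∎

## 4. Equi-filtration couplings of BKR diffusions

### 4.1. Approximation and exact correction

We use two results of Émery.

**(E1)** [6] For every $z$, the natural filtration of the BKR diffusion from $z$ is generated by a real Brownian motion $W$.

Write $Z=\Gamma_z(W)$. For $z\ne0$ one may take $W=\int\operatorname{sgn}(Y)\,\mathrm dX$. The explicit construction in [8, Section 4.1] then gives a version of $\Gamma_z$ that is jointly Borel in $z$ and the path.

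**(E2)** [5, Proposition 2] The laws of pairs of Brownian motions generating the same filtration are weakly dense among the laws of pairs of Brownian motions in a common filtration.

Path spaces carry the topology of locally uniform convergence. Fix a countable dense family $\pi_1,\pi_2,\dots$ of laws of the first kind in (E2). Driving $\Gamma_z$ and $\Gamma_{\tilde z}$ by a pair with law $\pi_j$ gives an equi-filtration coupling, which we call *coupling $j$*.

**Lemma 8.** *From any state, every immersed coupling is a weak limit of couplings from this family. Hence if some immersed coupling gives an open set of pairs of paths probability greater than $p$, then so does some coupling $j$.*

*Proof.* Write the coupling as $(\Gamma_z(W),\Gamma_{\tilde z}(\tilde W))$. By immersion, $W$ and $\tilde W$ are Brownian motions in the common filtration, so their joint law is a limit of the $\pi_j$. All these laws have Wiener marginals. By Lusin's theorem, $\Gamma_z$ and $\Gamma_{\tilde z}$ are continuous on a compact set of Wiener measure arbitrarily close to $1$. Therefore the image laws converge. The last assertion is the portmanteau theorem. ∎

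We always choose the least suitable $j$, which is a Borel function of the state. Equi-filtration couplings depending measurably on the state can be concatenated at stopping times. Indeed, inductively, either path determines the other, together with the switching times, without anticipation. By continuity of the paths, this remains true at a finite limit of switching times.

Put $\Delta=\min_\nu(M-\xi\wedge\tilde\xi)$. This is a continuous function of the state, homogeneous of degree one, which vanishes exactly on $\mathcal V$.

**Lemma 9.** *For each $\varepsilon>0$ there is $\eta>0$ with the following property. From any state with $M>0$ and $\Delta\le\eta M$, there is an equi-filtration coupling which, with probability at least $1-\varepsilon$, reaches $\mathcal V$ within time $\varepsilon M^2$ and before either process has moved a distance $\varepsilon M$.*

*Proof.* By scaling, start with $M=1$. All later states then have $M\ge1$.

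From any state with $M\ge1$ and $\Delta\le\eta<1$, follow a route attaining $\Delta$. The first bound of Lemma 7, with $\alpha=\eta^{-1/2}$, shows that $\sigma\to0$ in probability as $\eta\to0$, uniformly over such states. Choose $\eta_n\downarrow0$ so that $\Delta\le\eta_n$ ensures $\mathbb P[\sigma<2^{-n}]>1-2^{-n}$.

The event that $\Delta<\eta_{n+1}$ at some time before $2^{-n}$ is open. By Lemma 8, some coupling $j$ also gives it probability greater than $1-2^{-n}$. Stage $n$ runs this coupling until $\Delta\le\eta_{n+1}$. If this has not happened within time $2^{-n}$, the stage fails and we continue with coupling $1$.

Take $\eta=\eta_{n_0}$ and concatenate stages $n_0,n_0+1,\dots$. With probability at least $1-2^{1-n_0}$ no stage fails. The total duration is then at most $2^{1-n_0}$, and $\Delta=0$ at the limiting time. The coordinates are Brownian motions, so their displacements over this time are small in probability. Take $n_0$ large. ∎

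The next lemma is the source of the sharp rate.

**Lemma 10.** *There is $K>1$ such that, from any state with $0<M\le1$, some equi-filtration coupling reaches $\mathcal V$ before $M$ reaches $K$ with probability at least $1-1/(2K)$.*

*Proof.* Let $\varepsilon_0=1/24$, let $\eta_0$ be the corresponding constant of Lemma 9, and fix $N\ge\max\{2,1/\eta_0\}$.

Run the synchronous coupling until either $B$ has visited both $1$ and $-1$, or $|B|=N$. In the first case, (3) shows that the state is in $\mathcal V$, with $M\le N+1$. The second case has probability at most $2/(N+1)$. In that case both processes are on an axis with radii in $[N,N+1]$, so $\Delta\le1\le\eta_0M$, and we apply Lemma 9. The resulting immersed coupling reaches $\mathcal V$ with $M<2N$, except with probability less than $2\varepsilon_0/N$.

Let $\eta_1$ correspond to $\varepsilon_0/N$ in Lemma 9. The event that $\Delta<\eta_1M$ and $M<2N$ at some time is open. So under some coupling $j$ it fails with probability less than $2\varepsilon_0/N$. Run that coupling until $\Delta\le\eta_1M$, and then apply Lemma 9. This reaches $\mathcal V$ with $M<4N$, except with probability at most $3\varepsilon_0/N=1/(8N)$. Take $K=4N$. ∎

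### 4.2. The rate of equi-filtration coupling

**Theorem 11.** *Let $z,\tilde z\in\mathbb R^2$ be arbitrary.*

*(a) There is an equi-filtration coupling of the BKR diffusions from $z$ and $\tilde z$ such that*
$$\mathbb P[T>t]\le C\,(|z|+|\tilde z|)\,t^{-1/2}\qquad\text{for all }t>0,$$
*where $C$ is an absolute constant. Every immersed coupling satisfies*
$$\liminf_{t\to\infty}\sqrt t\,\mathbb P[T>t]\ge\|z-\tilde z\|_\infty/\sqrt{2\pi}.$$

*(b) Given any immersed coupling, with meeting time $T$, and any $\varepsilon>0$, there is an equi-filtration coupling whose meeting time $T'$ satisfies*
$$\mathbb P[T'>t+\varepsilon]\le\mathbb P[T>t]+\varepsilon\qquad\text{for all }t\ge0 .$$

*Proof.* Assume $z\ne\tilde z$, so that $M_0>0$.

(a) Scale so that $M_0=1$. In round $n=0,1,\dots$, run the coupling of Lemma 10, rescaled by $K^n$, until the state reaches $\mathcal V$ or $M$ reaches $K^{n+1}$. Each round is finite, since $R_t\to\infty$. Round $n$ is needed with probability at most $(2K)^{-n}$. Hence $\sigma<\infty$ almost surely and $\mathbb EM_\sigma\le2K$.

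Since $|X_t|\le M_\sigma$ for $t\le\sigma$, the Burkholder–Davis–Gundy inequality gives $\mathbb E\sqrt\sigma\le C$. From time $\sigma$ use the mirror coupling, which is optimal and so obeys (4). Then
$$\mathbb P[T>t]\le\mathbb P[\sigma>t/2]+C\,t^{-1/2}\,\mathbb EM_\sigma\le C't^{-1/2}.$$

For the lower bound, the tail of a glued coupling is at least the total variation distance between the laws of $X_t$ and $\tilde X_t$, and likewise for $Y_t$ and $\tilde Y_t$.

(b) We may assume that the given coupling switches to the mirror coupling at $\sigma$ if $\sigma<T$. Put $\sigma'=\sigma\wedge T$, the hitting time of the union of $\mathcal V$ and the diagonal.

By Lemma 8 and Skorokhod's representation theorem, there are equi-filtration pairs converging almost surely to the given pair. After passing to a subsequence, choose $\eta_n\to0$ so that, with probability tending to $1$, the $n$th pair is within $\eta_n$ of the limit throughout $[0,n]$. Stop the $n$th pair at the first time $\rho_n$ when one of the following holds:

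1. its state is within $\sqrt{\eta_n}$ of $\mathcal V$;
2. its state is within $\eta_n$ of the diagonal, neither process has yet visited an axis, and $R_0=\tilde R_0$.

On $\{\sigma'<\infty\}$ we have $\rho_n\to\sigma'$ in probability, and the stopped states converge. Indeed, asymptotically $\rho_n\ge\sigma'$, because $\mathcal V$ and the diagonal are closed. If $\sigma'=\sigma$, the first condition gives the reverse inequality. If $\sigma'<\sigma$, then by Lemma 5 the limiting paths have equal radii and avoid the axes on $[0,\sigma']$, and the second condition gives it.

If the first condition holds at $\rho_n$, apply Lemma 9 with parameter tending to $0$, and then use the mirror coupling. With probability tending to $1$, the correction takes a vanishing time and ends at a vertex pair close to the limiting one. The mirror coupling time from radius $r$ is $r^2$ times an independent variable whose law depends only on the route. We use the same such variables for every $n$ and for the limit.

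If only the second condition holds, the two points lie on one side of one square. Their separation is $O(\eta_n)$, and their distance from the axes is at least of order $\sqrt{\eta_n}$. Drive them by $W$ and $-W$, which reflects them along that side. With probability tending to $1$ they meet within a vanishing time.

These continuations are equi-filtration, and their meeting times $T_n$ satisfy $\mathbb P[T<\infty,\ T_n>T+\varepsilon]\to0$. This proves (b). ∎

For comparison, Émery's coupling, as described in [8, Section 4.1], reflects $X$ and $\tilde X$ until they meet at $c=(x+\tilde x)/2$, and then waits until $Y=\tilde Y=0$. Suppose $x>\tilde x$. During the reflection stage $X$ exceeds a level $a>x$ with probability $(x-c)/(a-c)$, and in that case $|Y|\ge a-|c|$ when the stage ends. Integrating over $a\le\sqrt t$ shows that the tail of the total duration is at least a constant multiple of $t^{-1/2}\log t$.

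## 5. Non-existence of optimal couplings

Let $\alpha$ range over a fixed sequence tending to infinity, and put
$$N_\rho=\mathbb E[e^{-\lambda(T-\rho)}\mid\mathcal F_\rho].$$
A coupling that maximizes $\mathbb Ee^{-\lambda T}$ for each such $\alpha$ has the following Bellman property.

> **(B)** Suppose a Borel family of immersed couplings, indexed by the initial state, achieves $\mathbb Ee^{-\lambda T}\ge h$ for a Borel function $h$ of the state. Then for every stopping time $\rho$ we have $N_\rho\ge h(Z_\rho,\tilde Z_\rho)$ almost surely on $\{\rho<T\}$.

Otherwise, switching to that family on the event where the inequality fails would increase $\mathbb Ee^{-\lambda T}$.

In Sections 5.1 and 5.2 we assume that an immersed coupling satisfies (B) and has $R_0\ne\tilde R_0$ almost surely; its initial state may be random. By Lemma 5, $T\ge\sigma$. We exclude each possible type of $\sigma$ in turn. The constants $c,C>0$ below are independent of $\alpha$.

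### 5.1. Forced behaviour near a vertex pair

Let $A^\nu$ be the process $A$ of route $\nu$, with $\beta=\beta_\nu$. On $\{\rho<\sigma\}$ define the *loss*
$$\mathcal L_\nu(\rho)=c_\nu e^{\lambda\rho}\,\mathbb E[A^\nu_\sigma-A^\nu_\rho\mid\mathcal F_\rho]\ge0 .$$
If $\sigma$ has type $\nu$, then $N_\sigma\le\psi_\nu(M_\sigma)$, by optimality of the mirror coupling. So (5) and Lemma 3 give
$$N_\rho\le\sum_\nu\big(G_\nu-\mathcal L_\nu(\rho)\big)+Ce^{-3\alpha M/2}, \tag{6}$$
with $G_\nu$ and $M$ evaluated at time $\rho$. Each summand is non-negative, and routes that almost surely do not occur as the type of $\sigma$ may be omitted.

Together, (B) and (6) bound the losses. The next lemma converts such bounds into exact information about the coupling.

**Lemma 12.** *Fix a route $\nu$, and let $\mathrm d\mu$ be either $(1+J)\,\mathrm dt$ or $\mathrm d\Lambda$ for that route. Let $\mathcal O$ be a locally compact set of states, and $a>b$ continuous functions on it. Suppose that for large $\alpha$, with constants uniform on compact subsets of $\mathcal O$,*
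$$\mathcal L_\nu(\rho)\le Ce^{-\alpha a}\qquad\text{and}\qquad \mathrm dA^\nu\ge c\,e^{-\lambda t-\alpha b}\,\mathrm d\mu$$
*whenever the state (at time $\rho<\sigma$, respectively $t<\sigma$) is in $\mathcal O$. Then almost surely $\mu$ does not charge the times before $\sigma$ at which the state is in $\mathcal O$.*

*Proof.* Cover $\mathcal O$ by countably many compact subsets $K$, each with $\gamma=\min_Ka-\max_Kb>0$. Fix $K$, and divide $[0,n]$ into intervals of length $\alpha^{-2}$. In each interval let $\rho$ be the first time the state is in $K$. Then $\lambda(t-\rho)\le\frac12$ on the rest of the interval. So the expected $\mu$-measure of the times in that interval, before $\sigma$, at which the state is in $K$ is at most $Ce^{-\gamma\alpha}$. Sum over the $O(n\alpha^2)$ intervals and let $\alpha\to\infty$. ∎

**Lemma 13.** *Let $\nu$ be parallel or adjacent, and let $\mathcal O_\nu=\{\xi\wedge\tilde\xi>0.9M\}$. Before $\sigma$, while the state is in $\mathcal O_\nu$, the process $\Lambda$ is constant and $J=-1$ almost everywhere on $\{w>0\}$. If $\sigma$ has type $\nu$ with positive probability, then for some rational $q>0$, with positive probability,*
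$$q<\sigma,\qquad \xi_q=\tilde\xi_q>0.9M_q,\qquad R_q\ne\tilde R_q,$$
*and both processes are off the axes at time $q$.*

*Proof.* On $\mathcal O_\nu$, for any other route $\nu'$, one of the two coordinates belonging to $\nu'$ is less than $0.1M$. Hence
$$\ell_{\nu'}\ge(0.9+\beta_{\nu'})M. \tag{7}$$
By (B) and Lemma 7, $N_\rho\ge G_\nu-Ce^{-\alpha M}$. Thus (6) gives $\mathcal L_\nu(\rho)\le Ce^{-0.9\alpha M}$. On the other hand $\beta_\nu M+3m\le0.8M$ on $\mathcal O_\nu$. The first assertion follows from (2) and Lemma 12, applied on $\mathcal O_\nu$ for $\Lambda$ and on $\mathcal O_\nu\cap\{w>0\}$ for $J$.

If $\sigma$ has type $\nu$, the state lies in $\mathcal O_\nu$ throughout some interval $[q',\sigma)$ with $q'$ rational. If $w$ were positive on this interval, then $\xi+\tilde\xi$ would be constant there, and $m$ could not fall to $0$. So $w$ vanishes at some time in the interval. It then stays at $0$ until $\sigma$, being a non-negative local martingale while the state remains in $\mathcal O_\nu$. Take a later rational $q<\sigma$. Almost surely both processes are off the axes at time $q$, and Lemma 5 gives $R_q\ne\tilde R_q$. ∎

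### 5.2. Excluding the parallel and adjacent types

The next lemma is the heart of the argument. Two processes aligned for meeting at one end of a side must, if they stray towards the other end, realign at some point. A coupling satisfying (B) is forced to realign at a particular point, whereas for each large $\alpha$ it is strictly better to wait a little longer.

**Lemma 14.** *Almost surely $\sigma$ is not of parallel type.*

*Proof.* Suppose otherwise. By Lemma 13 and symmetry, there is a rational $q$ such that, with positive probability,
$$q<\sigma,\qquad X_q=\tilde X_q>0.9R_q,\qquad R_q>\tilde R_q,\qquad Y_q>0 . \tag{8}$$
Call $(\mathbf e_1,\mathbf e_1)$ route 1 and $(\mathbf e_2,\mathbf e_2)$ route 2. As functions of the state, put
$$\delta=R-\tilde R,\qquad p_0=\tilde R/4,\qquad \Theta=e^{-\alpha(R-p_0)}=e^{-\alpha(3p_0+\delta)} .$$
Let $\mathcal S$ be the set of states with both points in the open first quadrant, $x=\tilde x=p$ and $0<\delta<R/10$. On $\mathcal S$, all routes other than 1 and 2 have $\ell_\nu\ge R$, while
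$$G_1=e^{-\alpha(R-p)},\qquad G_2=e^{-\alpha(p+\delta)}-\kappa(p),$$
$$\kappa(p)=k_0\big(\alpha(p+\tfrac\delta2)\big)\sinh\tfrac{\alpha\delta}2=\big(\tfrac13+o(1)\big)e^{-\alpha(3p+\delta)} .$$
Here and below $o(1)$ refers to $\alpha\to\infty$, uniformly on compact subsets of $\mathcal S$.

*Step 1: a competing strategy.* Start in $\mathcal S$ with $p\ge p_0$, and put $p_1=p_0-(\log2)/(2\alpha)$. Keep $\tilde X=X$ until the exit time $\tau$ of $X$ from $(p_1,R)$. If $X_\tau=R$, the processes have met. If $X_\tau=p_1$ and $X$ has not reached $\tilde R$, the state is still in $\mathcal S$ with the same radii, and we follow route 2.

The function $f(p)=e^{-\alpha(R-p)}+e^{-\alpha(p+\delta)}$ satisfies $f(p)=\mathbb E[e^{-\lambda\tau}f(X_\tau)]$. Paths that visit $\tilde R$ and then exit at $p_1$ contribute at most $2e^{-\alpha\tilde R}$ to this expectation. Also $f(R)\le1+e^{-\alpha R}$. By Lemma 7, the strategy therefore achieves at least
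$$f(p)-e^{-\alpha(p-p_1)}\big(e^{-\alpha(R-p_1)}+\kappa(p_1)\big)-Ce^{-\alpha\tilde R}
=f(p)-\big(\tfrac12+\tfrac23+o(1)\big)e^{-\alpha(p-p_0)}\Theta-Ce^{-\alpha\tilde R}.$$
Since $G_1+G_2=f(p)-\kappa(p)$, (B) and (6) give, on $\mathcal S\cap\{p\ge p_0\}$,
$$\mathcal L_1(\rho)\le\big(\tfrac76+o(1)\big)e^{-\alpha(p-p_0)}\Theta-\kappa(p)+Ce^{-\alpha\tilde R}. \tag{9}$$

*Step 2: the coupling reaches $\mathcal S\cap\{p=p_0\}$.* For $p>p_0$, the exponents $R+p-2p_0$ and $\tilde R$ in (9) both exceed $R-p$, which is the value of $m$ for route 1. By (2) and Lemma 12, the local time $\Lambda$ of route 1 does not grow on $\mathcal S\cap\{p>p_0\}$. By Lemma 13 it does not grow on $\mathcal O_1$ either.

On the event (8), let $\rho$ be the first time after $q$ that $\tilde Z$ leaves the set
$$\{\tilde R<R_q\}\cap\big(\{\tilde x>0.9R_q\}\cup\{\tilde y>0,\ \tilde x>\tilde R/4\}\big).$$
Until $\rho$, or until $X$ leaves $(0,R_q)$ if that is earlier, every state with $X=\tilde X$ lies in $\mathcal O_1$ or in $\mathcal S\cap\{p>p_0\}$. So $|X-\tilde X|$ is there a non-negative local martingale started at $0$. It follows that $X=\tilde X$ on $[q,\rho]$.

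With positive probability $\tilde Z$ visits its vertex and then leaves the displayed set along a positive excursion of $\tilde Y$, at $\tilde x=\tilde R/4$. On this event $\rho<\sigma$, and the state at time $\rho$ lies in $\mathcal S\cap\{p=p_0\}$.

*Step 3: the coupling must then reflect.* Consider states in the open first quadrant with $0<\delta<R/10$ and
$$x=p+\theta,\qquad \tilde x=p-\theta,\qquad |p-p_0|<\delta/4,\qquad |\theta|<\delta/4 . \tag{10}$$
Here $0<x,\tilde x<R/2$, so routes other than 1 and 2 again have $\ell_\nu\ge R$. Also $\ell_1=R-p+|\theta|<R$. Comparison with following route 2 gives, by (B), Lemma 7 and (6), that the loss $\mathcal L_2$ is at most $Ce^{-\alpha(R-p+|\theta|)}$ at these states.

For route 2 we have $m=p+\delta/2$ and $w=\delta/2-\theta>0$. When $p<p_0$,
$$3m-w=3p+\delta+\theta<R-p+|\theta| .$$
So (2) and Lemma 12 force $J=-1$ almost everywhere on the part of (10) where $p<p_0$. In the first quadrant $\mathrm dY=-\mathrm dX$ and $\mathrm d\tilde Y=-\mathrm d\tilde X$, so routes 1 and 2 have the same $J$.

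Start at the time $\rho$ of Step 2 and stop on leaving (10); the radii are constant meanwhile. The martingale $P=(X+\tilde X)/2$ accumulates no quadratic variation while $P<p_0$. By Itô's formula, $((p_0-P)^+)^3$ is a bounded martingale started at $0$, so $P\ge p_0$. Since $P$ starts at $p_0$, it is constant. Hence $(X-\tilde X)/2$ is a standard Brownian motion until it hits $\pm\delta/4$.

*Step 4: the contradiction.* For Brownian motion started at $0$ and stopped at $\pm a$, we have $\alpha\,\mathbb E\int e^{-\lambda t}\,\mathrm d\Lambda=\tanh\alpha a$. Step 3 and (2) therefore give
$$\mathcal L_1(\rho)\ge\Theta\tanh(\alpha\delta/4)=(1-o(1))\,\Theta .$$
But $\delta<\tilde R/4$ implies $e^{-\alpha\tilde R}=o(\Theta)$, so (9) at $p=p_0$ gives
$$\mathcal L_1(\rho)\le\big(\tfrac76-\tfrac13+o(1)\big)\Theta=\big(\tfrac56+o(1)\big)\Theta .$$
These bounds are incompatible for large $\alpha$. ∎

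**Lemma 15.** *Almost surely $\sigma$ is not of adjacent type.*

*Proof.* Suppose otherwise. By Lemma 13 and symmetry, with positive probability at some rational $q<\sigma$ we have $X=\tilde Y=p>0.9R$ and $R>\tilde R>p$. By Lemma 14, parallel routes may be omitted from (6). Using (7), we get
$$N_q\le\tfrac23e^{-\alpha(3R/2-p)}+Ce^{-1.4\alpha R}. \tag{11}$$

As a competing strategy, keep $X=\tilde Y$ until this process leaves $(R/2,R)$. If it exits at $R$, the state is an adjacent vertex pair of radius $R$, and we use the mirror coupling. By (5), this outcome contributes at least
$$\big(\tfrac23e^{-\alpha R/2}-Ce^{-3\alpha R/2}\big)\frac{\sinh\alpha(p-R/2)}{\sinh(\alpha R/2)}\ge\tfrac23e^{-\alpha(3R/2-p)}-Ce^{-1.4\alpha R}.$$

Now consider paths that first visit $\tilde R$ and then exit at $R/2$. On these paths $\tilde Z$ has visited its vertex, so the sign of $\tilde X$ at the exit time is fair, conditionally on the path of $\tilde Y$. The discounted probability of such an exit with $\tilde X>0$ is
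$$\big(\tfrac12-o(1)\big)e^{-\alpha(\tilde R-p)}e^{-\alpha(\tilde R-R/2)}\ge c\,e^{-0.6\alpha R}.$$
At such an exit $X=R/2$, $\tilde X\ge0.4R$ and $M=R$. By Lemma 7, following route $(\mathbf e_1,\mathbf e_1)$ then achieves at least $c\,e^{-0.6\alpha R}$ for large $\alpha$.

This outcome adds at least $c\,e^{-1.2\alpha R}$ to the value of the strategy. For large $\alpha$ the total exceeds the right side of (11), contradicting (B). ∎

### 5.3. The classification

**Theorem 16.** *For BKR diffusions started at $z,\tilde z\in\mathbb R^2$, the following are equivalent:*

*(i) there is a coupling that is optimal amongst immersed couplings;*

*(ii) there is a coupling that is optimal amongst equi-filtration couplings;*

*(iii) $\tilde z\in\mathsf Dz$, that is, $\{|x|,|y|\}=\{|\tilde x|,|\tilde y|\}$.*

*If (iii) fails, then no immersed coupling even maximizes $\mathbb Ee^{-\lambda T}$ for an unbounded set of values of $\lambda$.*

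*Proof.* Theorem 6 shows that (iii) implies (i) and (ii). Letting $\varepsilon\downarrow0$ in Theorem 11(b) shows that a coupling optimal amongst equi-filtration couplings is optimal amongst immersed couplings, so (ii) implies (i). An optimal coupling maximizes $\mathbb Ee^{-\lambda T}$ for every $\lambda$. It therefore remains to show that (B) is impossible when (iii) fails.

*Unequal radii.* Suppose that (B) holds and $R_0\ne\tilde R_0$, allowing a random initial state. By Lemmas 14 and 15, $\sigma$ is of opposite type whenever it is finite. Hence $N_q\le e^{-\alpha M_q}$ on $\{q<\sigma\}$ for every rational $q$.

If at such a time $\xi,\tilde\xi>0$ for some parallel route, then (B) and Lemma 7 give
$$N_q\ge\tfrac13e^{-\alpha(M-\xi\wedge\tilde\xi)}-Ce^{-\alpha M},$$
which exceeds $e^{-\alpha M}$ for large $\alpha$. So this does not happen, and by continuity $X\tilde X\le0$ and $Y\tilde Y\le0$ throughout $[0,\sigma)$.

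Almost surely a Brownian motion takes both signs in every neighbourhood of each of its zeros. Therefore $X$ and $\tilde X$ have the same zeros in $(0,\sigma)$, and so do $Y$ and $\tilde Y$. Local time is determined by the zero set, through Lévy's formula counting the excursion intervals longer than $\varepsilon$. Thus $R-\tilde R$ is a non-zero constant up to time $\sigma$.

This forces $\sigma=\infty$, so $T=\infty$ almost surely. That contradicts (B), applied at time $0$ to the synchronous coupling.

*Equal radii.* Suppose that $R_0=\tilde R_0$, that (iii) fails, and that a glued coupling satisfies (B). Let $\tau,\tilde\tau$ be the first times the two processes visit an axis. By (3), $\mathbb E\tau=|xy|$ and $\mathbb E\tilde\tau=|\tilde x\tilde y|$. These differ, since otherwise $\{|x|,|y|\}=\{|\tilde x|,|\tilde y|\}$.

So, after interchanging the processes if necessary, $\tau<\tilde\tau$ with positive probability. On this event $T>\tau$, and $R>\tilde R$ immediately after $\tau$. Hence for some rational $q$ the event $\{q<T,\ R_q\ne\tilde R_q\}$ has positive probability. Conditioned on this event and restarted at $q$, the coupling satisfies (B) and has unequal radii, which we have just shown to be impossible. ∎

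## 6. Conclusion

The first question of [8] is now answered for every pair of starting points. When they lie in different orbits of $\mathsf D$, neither Émery's coupling nor any other immersed coupling is optimal. When they lie in the same orbit, a rotation followed by a mirror coupling is optimal. In all cases, equi-filtration couplings approach the performance of immersed couplings and attain the sharp order $t^{-1/2}$.

The case of a start at the origin in Theorem 11 uses Émery's theorem (E1), and so does not give a new proof of it. Two questions are not settled here.

1. For starting points in different orbits, Theorem 11 gives the order of $\inf\mathbb P[T>t]$ as $t\to\infty$, but not the constant. What is it?
2. For a fixed discount rate, the proof of Lemma 14 suggests that the best coupling switches between reflection and synchronization across a free boundary. Can this boundary be described?
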